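\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}

\begin{document}

\title{Birefringent and CPT-Violating Vector Multiplets with Exact Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all renormalizable Lorentz-violating actions for a vector multiplet that retain any supersymmetry. Every positive-energy choice of the nineteen CPT-even gauge coefficients, including the ten birefringent ones, has an exactly supersymmetric nonabelian completion with a single Majorana gaugino. The supercharge squares to a translation along an optic axis. A CPT-violating Chern-Simons term can be added precisely when its coefficient annihilates that axis. The number of real supercharges is one with birefringence, two with the Chern-Simons term alone, and four only for the known twisted-derivative model. All of these models couple to chiral matter. With ${\cal N}=2$ or ${\cal N}=4$ field content, birefringence allows at most two or four supercharges, and deformations of the six- and ten-dimensional theories attain these bounds.
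\end{abstract}

\maketitle

\section{Introduction}

Supersymmetry has been combined with Lorentz violation in three main ways, reviewed in \cite{review}. If the usual algebra of four supercharges is kept, the violation begins with operators of dimension five \cite{posp}. If the violation is placed in a background superfield, renormalizable operators are obtained, but the background generally breaks the supersymmetry \cite{belich}. The third way, due to Berger and Kosteleck\'y \cite{bk}, deforms the algebra by the replacement $\partial_\mu\to\partial_\mu+k_\mu{}^\nu\partial_\nu$. Colladay and McDonald \cite{cm} carried this twist over to vector multiplets with ${\cal N}=1,2,4$, and further superspace developments appear in \cite{lehum}.

The gauge sector of the minimal Standard-Model Extension (SME) contains nineteen CPT-even coefficients $k_F$ and four CPT-odd coefficients $k_{AF}$ \cite{sme,cfj}. The twist reaches only the nine combinations in $k_F$ that produce no birefringence. The CPT-violating construction attempted in \cite{cm} met an obstruction, and it was suggested there that no such model is likely to exist. On the other hand, a fraction of the supersymmetry is known to survive some Lorentz-violating backgrounds \cite{sim}, including a position-dependent theta angle \cite{janus}. To our knowledge, no exact supersymmetry has been found for the ten birefringent coefficients, and no classification has been given.

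The present paper treats all twenty-three coefficients to all orders, without fixing the number of supercharges in advance. A supersymmetric model is constructed for each optic axis of $k_F$, and an axis is shown always to exist. The Chern-Simons term is then included. These models are proved to be the only ones, and their supercharges are counted. Finally, the construction is extended to the ${\cal N}=2$ and ${\cal N}=4$ multiplets. All statements concern the classical action.

\section{CPT preserving model}
\label{even}

The gauge group is compact and simple, or $U(1)$. Color indices are suppressed and contracted with an invariant inner product, and $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$. The signature is $(-+++)$, and $\simeq$ denotes equality up to a total derivative.

Let $\Lambda$ be the six-dimensional space of real two-forms at a point. For $X,Y\in\Lambda$ write
\begin{align}
G^{\mu\nu}(X)&=\tfrac12\chi^{\mu\nu\rho\sigma}X_{\rho\sigma},\nonumber\\
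\chi(X,Y)&=\tfrac12G^{\mu\nu}(X)Y_{\mu\nu},
\end{align}
where $\chi^{\mu\nu\rho\sigma}=\eta^{\mu\rho}\eta^{\nu\sigma}-\eta^{\mu\sigma}\eta^{\nu\rho}+2k_F^{\mu\nu\rho\sigma}$ has the symmetries of the Riemann tensor. The CPT-even gauge Lagrangian is $-\frac12\chi(F,F)$. With $E_i=X_{i0}$ and $B_i=\frac12\varepsilon_{ijk}X_{jk}$,
\beq
-\chi(X,X)=E\cdot\se E+2E\cdot\scc B-B\cdot\sbb B .
\label{ebc}
\eeq
The only assumption on $k_F$ is that the energy density ${\cal H}=\frac12(E\cdot\se E+B\cdot\sbb B)$ is positive definite.

For a constant vector $v$, define
\beq
a_\nu(X)=v^\rho X_{\rho\nu},\qquad N_v=\ker a ,
\eeq
and the symmetric bilinear forms
\begin{align}
j^\mu(X,Y)={}&-a_\nu(X)G^{\mu\nu}(Y)-a_\nu(Y)G^{\mu\nu}(X)\nonumber\\
&+v^\mu\chi(X,Y).
\label{j}
\end{align}
The current $\frac12j^\mu(F,F)$ is the gauge-invariant stress tensor contracted with $v$. In particular,
\beq
j^0(X,X)=2v^0{\cal H}-2\bm v\cdot(\Pi\times B),
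\label{j0}
\eeq
with $\Pi=\se E+\scc B$. Two identities will be needed:
\begin{align}
j^\mu(X,D_\mu F)&=-a_\nu(X)D_\mu G^{\mu\nu}(F),\label{id1}\\
a_\mu(X)\,j^\mu(X,X)&=0 .\label{id2}
\end{align}
The first holds because the Bianchi identity gives $G^{\mu\nu}(X)D_\mu F_{\rho\nu}=\frac12G^{\mu\nu}(X)D_\rho F_{\mu\nu}$, so that the last two terms of (\ref{j}) cancel. The second follows from $v^\mu a_\mu=0$ and the antisymmetry of $G$.

Suppose $v^0>0$. Then $\Lambda$ is the direct sum of the purely electric forms and the three-dimensional space $N_v$. By (\ref{j}) the two summands are orthogonal for $j^0$, and
\beq
j^0=v^0\left(\se\oplus\chi|_{N_v}\right).
\label{split}
\eeq
Call $v$ an \emph{optic axis} if $v^0>0$ and $\chi|_{N_v}$ is positive semidefinite of rank one. For such a vector $j^0$ is semidefinite of rank four, which is the number of real components of a Majorana spinor.

To see that an axis exists, put $v^0=1$. On $N_v$ one has $E=-\bm v\times B$, so $\chi|_{N_v}$ is the form
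\begin{align}
q_{\bm v}(B)={}&B\cdot\sbb B+2(\bm v\times B)\cdot\scc B\nonumber\\
&-(\bm v\times B)\cdot\se(\bm v\times B).
\end{align}
It is positive when $B$ is parallel to $\bm v$, so it never vanishes identically. It is concave in $\bm v$, so the closed set $K=\{\bm v:q_{\bm v}\ge0\}$ is convex. This set contains a neighborhood of the origin, and taking $B\perp\bm v$ shows that it is bounded. Its boundary is therefore a sphere, on which $q_{\bm v}$ is singular.

If the rank were two everywhere on this sphere, the kernel would be a continuously varying line that is never parallel to $\bm v$. Projecting it orthogonally to $\bm v$ would give a continuous field of tangent lines on $S^2$, which is impossible. The rank is therefore one somewhere, and \emph{every positive-energy $k_F$ has an optic axis}. Topological arguments of this kind are familiar for multiple characteristics and crystal optics \cite{lax}.

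As an example, take a biaxial medium with $\sbb=1$, $\scc=0$ and $\se={\rm diag}(e_1,e_2,e_3)$, where $e_1>e_2>e_3$. The four vectors with $v_2=0$ and
\beq
v_1^2=\frac{e_1-e_2}{e_2(e_1-e_3)},\qquad v_3^2=\frac{e_2-e_3}{e_2(e_1-e_3)}
\eeq
give $q_{\bm v}=e_2(\bm v\cdot B)^2$. They are the classical ray axes of the crystal.

Now fix an axis, and let $W\subset N_v$ be the two-dimensional null space of $\chi|_{N_v}$. If $X\in W$, then $G(X)$ annihilates $N_v$, so $G^{\mu\nu}(X)=v^\mu w^\nu-v^\nu w^\mu$ for some $w$. Substitution in (\ref{j}) gives $j^\mu(X,\cdot)=0$ for every $\mu$. The map $a$ and all four forms $j^\mu$ thus descend to the four-dimensional space
\beq
\Sigma=\Lambda/W ,
\eeq
on which $j^0$ is positive definite.

The gaugino $\lambda$ is taken to be a real adjoint Grassmann field with values in $\Sigma$. Choose $u\in N_v$ with $\chi(u,u)=1$, and let $\cD$ be an adjoint auxiliary field. The Lagrangian is
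\beq
\cl_0=-\tfrac12\chi(F,F)+\tfrac i2\,j^\mu(\lambda,D_\mu\lambda)+\tfrac12\cD^2 .
\label{L0}
\eeq
The supersymmetry is the odd derivation
\begin{align}
sA_\nu&=-i\,a_\nu(\lambda),\nonumber\\
s\lambda&=F+\cD u \pmod W,\label{s}\\
s\cD&=-i\,j^\mu(u,D_\mu\lambda).\nonumber
\end{align}
The idea of obtaining a fermionic partner from a square root of a quadratic bosonic Hamiltonian is known for free lattice systems \cite{gong}. Here the square root is taken of $j^0$, and the choice of an axis is what leaves exactly four fermionic components.

To verify invariance, note that the first term of (\ref{L0}) varies into $-ia_\nu(\lambda)D_\mu G^{\mu\nu}(F)$. Varying the explicit gauginos in the second term and using (\ref{id1}) gives
\begin{align}
-ij^\mu(\lambda,D_\mu s\lambda)\simeq{}& ia_\nu(\lambda)D_\mu G^{\mu\nu}(F)\nonumber\\
&+i\cD\,j^\mu(u,D_\mu\lambda).
\end{align}
This cancels the variations of the first and third terms. Varying the connection in $D_\mu\lambda$ leaves a multiple of $f^{abc}a_\mu(\lambda^a)j^\mu(\lambda^b,\lambda^c)$. The product $f^{abc}\lambda^a\lambda^b\lambda^c$ is totally symmetric in its three $\Sigma$ indices, so this term vanishes by (\ref{id2}). Hence $s\cl_0\simeq0$ in the full nonabelian theory.

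The algebra closes off shell. With $D_v=v^\mu D_\mu$,
\beq
s^2A_\nu=-iv^\rho F_{\rho\nu},\quad s^2\lambda=-iD_v\lambda,\quad s^2\cD=-iD_v\cD .
\label{alg}
\eeq
The first relation follows from $a(u)=0$. For the second, lift $\lambda$ to $\Lambda$ and write $sF=-i(D_v\lambda+Z)$, where
\beq
Z_{\mu\nu}=D_\mu a_\nu(\lambda)-D_\nu a_\mu(\lambda)-D_v\lambda_{\mu\nu}.
\eeq
Since $v^\mu Z_{\mu\nu}=0$, one has $Z=\chi(u,Z)u$ modulo $W$. Equation (\ref{j}) gives $\chi(u,Z)=-j^\mu(u,D_\mu\lambda)$, so $-iZ$ cancels $(s\cD)u$. For the third, apply $s$ to the second relation and use $v^\mu sA_\mu=0$ and $s^2F=-iD_vF$.

\section{CPT violating model}
\label{odd}

The CPT-odd gauge term is
\beq
\cl_k=\tfrac12k_\mu\varepsilon^{\mu\nu\rho\sigma}\left(A_\nu\partial_\rho A_\sigma+\tfrac13A_\nu[A_\rho,A_\sigma]\right),
\eeq
where $\varepsilon^{0123}=1$ and the covector $k$ is proportional to $k_{AF}$. Put ${*X}^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}$ and
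\beq
m(X,Y)=k_\mu a_\nu(X)\,{*Y}^{\mu\nu}.
\eeq
Then $s\cl_k\simeq-im(\lambda,F)$. The identity ${*X}^{\mu\nu}X_{\rho\nu}=\frac14\delta^\mu_\rho\,{*X}^{\alpha\beta}X_{\alpha\beta}$ gives
\beq
m(X,X)=\tfrac14(k\cdot v)\,{*X}^{\alpha\beta}X_{\alpha\beta}.
\label{mXX}
\eeq

If $k\cdot v=0$, the form $m$ is therefore antisymmetric. It vanishes when its first argument lies in $N_v$, so it descends to $\Sigma$ and annihilates $u$. It follows that $s[-\frac i2m(\lambda,\lambda)]=im(\lambda,F)$. \emph{For every axis with $k\cdot v=0$, the Lagrangian}
\beq
\cl_v=\cl_0+\cl_k-\tfrac i2\,m(\lambda,\lambda)
\label{Lv}
\eeq
\emph{is invariant under the transformations} (\ref{s}).

A formula for $m$ will be useful later. The four-form $k\wedge a(X)\wedge Y$ equals $m(X,Y)\,d^4x$, and its contraction with $v$ is $k\wedge a(X)\wedge a(Y)$. Comparing spatial components yields
\beq
v^0\,m(X,Y)=\bm k\cdot\left(\bm a(X)\times\bm a(Y)\right).
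\label{m3}
\eeq

\section{Uniqueness of the models}
\label{unique}

Once auxiliary fields are eliminated, the most general renormalizable, gauge-invariant and translation-invariant action for $A_\mu$ and a Majorana gaugino has Lagrangian
\beq
\cl=-\tfrac12\chi(F,F)+\cl_k+\tfrac i2\lambda^T(\Gamma^\mu D_\mu+M)\lambda .
\label{gen}
\eeq
Here $\lambda$ has four real components, the constant matrices $\Gamma^\mu$ are real symmetric, and $M$ is real antisymmetric. Positive norm for the fermions requires $\Gamma^0>0$.

Gauge covariance and dimensional analysis lead to transformations of the form
\beq
sA_\nu=-iS_\nu^T\lambda,\qquad s\lambda=TF ,
\eeq
with $S_\nu\in\mathbb R^4$ and $T:\Lambda\to\mathbb R^4$. A \emph{supersymmetry} will mean a symmetry of this form such that $s^2A_\nu=-iv^\rho F_{\rho\nu}$ for a constant $v\neq0$. Equivalently,
\beq
S_\nu^TTX=a_\nu(X).
\label{clos}
\eeq
The coefficients $S$ and $T$ may depend on position, and nothing is assumed about $s^2\lambda$. Algebras containing internal generators and position-dependent phases, as considered in \cite{bk,cm}, are thus allowed.

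The terms of $s\cl$ that are linear in $\lambda$ cancel only if
\begin{align}
&(\Gamma^\mu D_\mu+M)(TF)\nonumber\\
&\qquad+S_\nu\left(D_\mu G^{\mu\nu}(F)+k_\mu{*F}^{\mu\nu}\right)=0 .
\end{align}
The terms with and without derivatives of $F$ must vanish separately. For all covectors $p,w$ and all $X\in\Lambda$, this gives
\begin{align}
&\Gamma(p)\,T(p\wedge w)=-S_\nu\,p_\mu G^{\mu\nu}(p\wedge w),\label{sym}\\
&(\Gamma^\mu\partial_\mu T+MT)X=-S_\nu k_\mu{*X}^{\mu\nu},\label{low}
\end{align}
where $\Gamma(p)=\Gamma^\mu p_\mu$.

Consider the symmetric forms
\beq
\Delta^\mu(X,Y)=(TX)^T\Gamma^\mu TY-j^\mu(X,Y).
\eeq
Equations (\ref{id1}), (\ref{clos}) and (\ref{sym}) imply $p_\mu\Delta^\mu(X,p\wedge w)=0$. Writing $\Delta^\mu(X,Y)=\Delta^{\mu\alpha\beta\rho\sigma}X_{\alpha\beta}Y_{\rho\sigma}$, the tensor is therefore antisymmetric in $\mu\rho$ as well as in $\alpha\beta$ and $\rho\sigma$. By symmetry in $X$ and $Y$ it is also antisymmetric in $\mu\alpha$. It is then totally antisymmetric in five indices and must vanish. Thus
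\beq
T^T\Gamma^\mu T=j^\mu .
\label{TGT}
\eeq

In particular, $j^0$ is semidefinite of rank at most four. Evaluating (\ref{j0}) on electric forms gives $v^0\ge0$, and $v^0=0$ would make (\ref{j0}) indefinite. By (\ref{split}), $v$ is an optic axis, and $T(x)$ induces an isomorphism $\Sigma\to\mathbb R^4$ at each point.

Multiplying (\ref{low}) by $(TY)^T$ gives
\beq
(TY)^T(\Gamma^\mu\partial_\mu T+MT)X=-m(Y,X).
\label{mass}
\eeq
For $Y=X$ the left side is $\frac12\partial_\mu j^\mu(X,X)$, which vanishes because $j^\mu$ has constant coefficients. Hence $k\cdot v=0$ by (\ref{mXX}). Equations (\ref{TGT}) and (\ref{mass}) now show that the substitution $\lambda=T(x)\lambda'$ turns (\ref{gen}) into (\ref{Lv}) at $\cD=0$.

\emph{A theory of the form} (\ref{gen}) \emph{has a supersymmetry if and only if, up to a linear redefinition of the gaugino, it is the model $\cl_v$ for an optic axis $v$ with $k\cdot v=0$.}

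\section{Number of supercharges}
\label{count}

Let $n_Q$ be the largest dimension of a real vector space of transformations whose nonzero members are all supersymmetries.

\subsection{Birefringent case}

It is convenient to treat the ${\cal N}=1,2,4$ field contents together. For $d=4,6,10$, consider a renormalizable four-dimensional gauge theory with $d-4$ adjoint scalars $A_4,\dots,A_{d-1}$ and $2(d-2)$ real adjoint fermion components. Collect the bosons into $A_M$, so that $F_{\mu M}$ includes the covariant derivatives of the scalars. The kinetic terms are taken to be those of (\ref{gen}), where $\chi$ is now any quadratic form in $F_{\mu M}$ with $\se,\sbb>0$, and again $\Gamma^0>0$. The other terms are arbitrary.

In the definition of a supersymmetry, $s\lambda$ may now also contain terms without derivatives. The relation $s^2A_M=-iv^\rho F_{\rho M}$ is required only up to such terms and gauge transformations. The two-derivative part of the variation still gives (\ref{sym}), with $\nu$ replaced by $M$. At any fixed point of spacetime, closure gives
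\beq
S^TT(p\wedge w)=(v\cdot p)\,w\pmod p .
\label{ST}
\eeq

For $p=(-\omega,\bm p)$ with $\bm p\ne0$, let ${\cal B}_p$ be the space of real solutions $w$ of $p_\mu G^{\mu M}(p\wedge w)=0$, modulo $p$. Let ${\cal F}_p=\ker\Gamma(p)$. After imposing $\bm p\cdot\bm w=0$ and eliminating $w_0$, the bosonic equation becomes
\beq
(\omega^2\se'+2\omega\scc'-\sbb')w=0 ,
\label{pencil}
\eeq
with real symmetric matrices of size $d-2$ and $\se',\sbb'>0$. The matrix in (\ref{pencil}) is negative definite at $\omega=0$ and positive definite for large $|\omega|$, and its determinant has degree $2(d-2)$. There are consequently $d-2$ positive and $d-2$ negative frequencies, counted with multiplicity $\dim{\cal B}_p$. The theory is called \emph{birefringent} if the positive frequencies are not all equal for some $\bm p$, and hence on an open set of $\bm p$.

By (\ref{sym}), the map $T_p:w\mapsto T(p\wedge w)$ sends ${\cal B}_p$ to ${\cal F}_p$. By (\ref{ST}), it is injective whenever $v\cdot p\neq0$. For $X=p\wedge w$ with arbitrary $p$ and $w$, the same two equations give
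\beq
(TX)^T\Gamma(p)TX=-(v\cdot p)\,\chi(X,X).
\eeq
Differentiate this with respect to $p_0$ at fixed $w$, in the gauge $w_0=0$, and evaluate it on a wave. There $\Gamma(p)TX=0$ and $\chi(X,X)=0$, so (\ref{ebc}) yields
\beq
(TX)^T\Gamma^0TX=2{\cal H}(X)\,\frac{v^0\omega-\bm v\cdot\bm p}{\omega}.
\eeq
Every positive frequency therefore obeys $v^0\omega\ge\bm v\cdot\bm p$. Since this holds for all $\bm p$ and $v\ne0$, it follows that $v^0>0$. In a birefringent theory the inequality is then strict for the largest frequency, on the open set above. This is true for every supersymmetry at once.

Next fix one supersymmetry. The condition that $\bm v\cdot\bm p/v^0$ be a frequency is algebraic in $\bm p$, and it fails for $\bm p\perp\bm v$. One can thus choose $\bm p$ in the open set so that $v\cdot p\ne0$ at all frequencies. Then $\dim{\cal F}_p\ge\dim{\cal B}_p$ at each frequency. The bosonic dimensions sum to $2(d-2)$ and the fermionic ones sum to at most this number, so equality holds throughout.

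At the largest frequency both spaces have the same dimension $r\le d-3$, and $T_p$ is invertible for every supersymmetry. A real vector space of $r\times r$ matrices whose nonzero members are invertible has dimension at most the Hurwitz-Radon number $\rho(r)$ \cite{alp}. Its values for $r=1,\dots,7$ are $1,2,1,4,1,2,1$. \emph{A birefringent theory therefore satisfies}
\beq
n_Q\le1,\ 2,\ 4\quad\text{for}\quad d=4,\ 6,\ 10 .
\label{bound}
\eeq

Note that for $d=4$ the equality of multiplicities makes $\det\Gamma(p)$ proportional to the Fresnel quartic. The gaugino of (\ref{L0}) is exactly as birefringent as the gauge boson. A twisted Dirac operator has doubly degenerate frequencies, so the birefringent gaugino must carry the SME coefficients $g_{\lambda\mu\nu}$.

\subsection{Nonbirefringent case}

Return to $d=4$. Without birefringence the Fresnel quartic, which is proportional to the determinant in (\ref{pencil}), has only double roots. It is the square of a quadratic form with one root of each sign, so its zero set is the light cone of a Lorentz metric $g$. Favaro and Bergamin \cite{fb} proved that a tensor $\chi$ with Riemann symmetries and such a Fresnel surface is proportional to $g^{\mu\rho}g^{\nu\sigma}-g^{\mu\sigma}g^{\nu\rho}$. After a linear change of coordinates and a rescaling, one may set $k_F=0$. The axes are then the future null vectors.

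For $\epsilon\in\mathbb C^2$ and $\sigma^\mu=(1,\bm\sigma)$, define
\beq
T_\epsilon X=\bm\sigma\cdot(E+iB)\,\epsilon,\qquad v^\mu=\epsilon^\dagger\sigma^\mu\epsilon .
\eeq
With $z=T_\epsilon X$, the Pauli algebra gives $j^\mu(X,X)=z^\dagger\sigma^\mu z$ and
\beq
a_0(X)={\rm Re}\,z^\dagger\epsilon,\qquad a_i(X)=-{\rm Re}\,z^\dagger\sigma_i\epsilon .
\label{az}
\eeq
Thus $\Sigma$ is identified with $\mathbb C^2$, the kinetic term is the Weyl one for every $v$, and $s$ depends linearly on $\epsilon$.

By (\ref{TGT}), any supersymmetric theory has this kinetic term in a suitable basis. Moreover, any $T(x)$ differs from some $T_\epsilon$ by a real matrix preserving the four forms $z^\dagger\sigma^\mu z$. That matrix is orthogonal and commutes with each $\sigma_i$, hence with $\sigma_1\sigma_2\sigma_3=i$, so it is a phase. It follows that $T(x)=T_{\epsilon(x)}$.

Evaluation at one point now embeds any space of supersymmetries into $\mathbb C^2$ as a real subspace on which $k_\mu\epsilon^\dagger\sigma^\mu\epsilon$ vanishes. This real quadratic form has eigenvalues $k_0\pm|\bm k|$, each occurring twice. Therefore $n_Q\le4$ for $k=0$, $n_Q\le2$ for spacelike or lightlike $k$, and $n_Q=0$ for timelike $k$.

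For $k=0$ all four values of $\epsilon$ in a real basis are allowed. For $k\neq0$ it remains to find a plane of values of $\epsilon$ with the same mass term. Take $\bm k=(0,0,\kappa)$ and $\epsilon=(\alpha,\beta)$. Equations (\ref{m3}) and (\ref{az}) give
\beq
m(z,z')=\frac{\kappa\,{\rm Im}(\bar\zeta\zeta')}{|\alpha|^2+|\beta|^2},\qquad \zeta=\beta\bar z_1+\bar\alpha z_2 .
\eeq
In the spacelike case choose a frame with $k_0=0$ and set $\beta=\bar\alpha$. In the lightlike case take $k_0=-\kappa$ and set $\beta=0$. Then $k\cdot v=0$, and respectively
\beq
m=\tfrac\kappa2\,{\rm Im}\left[(z_1+\bar z_2)(\bar z_1'+z_2')\right],\quad m=\kappa\,{\rm Im}(\bar z_2z_2').
\eeq
Neither expression depends on $\alpha$, and each family contains every null $v$ with $k\cdot v=0$. Hence $n_Q=2$ in both cases. These two models are variants of the known theories with a varying theta angle \cite{janus}. What is added here is their uniqueness and the bound on $n_Q$.

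The complete count for the models $\cl_v$ is as follows.
\begin{center}
\begin{tabular}{llc}
\hline
$k_F$ & $k$ & $n_Q$\\
\hline
nonbirefringent & zero & 4\\
nonbirefringent & spacelike or lightlike for $g$ & 2\\
birefringent & zero, or with $k\cdot v=0$ & 1\\
\hline
\end{tabular}
\end{center}
Every other theory of the form (\ref{gen}) has $n_Q=0$.

\section{${\cal N}=2$ and ${\cal N}=4$ theories}

\subsection{Coupling to matter}

Choose a linear functional $\ell$ on $\Sigma$ with $\ell(u)=1$, and change variables from $(\lambda,\cD)$ to
\beq
\psi_\nu=a_\nu(\lambda),\qquad \xi=\ell(\lambda),\qquad H=\ell(F)+\cD .
\eeq
By (\ref{s}) and (\ref{alg}), the transformations become
\begin{align}
sA_\nu&=-i\psi_\nu,& s\psi_\nu&=v^\rho F_{\rho\nu},\nonumber\\
s\xi&=H,& sH&=-iD_v\xi ,
\label{univ}
\end{align}
with $v^\nu\psi_\nu=0$. This is a multiplet of the type used in cohomological gauge theory \cite{witten}. It depends on $v$ but not on $\chi$.

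Now take any Lorentz metric for which $v$ is null, for example $-|\bm v|^2dt^2+d\bm x^2$ when $v^0=1$. Consider the ordinary off-shell ${\cal N}=1$ vector multiplet of this metric in Wess-Zumino gauge, with a commuting spinor parameter whose vector bilinear is $v$. Three components of its gaugino appear in $sA_\nu$. The variation of the fourth contains the auxiliary field with a nonzero coefficient. Closure then brings its transformations to the same form (\ref{univ}).

The two multiplets are thus related by an invertible linear change of variables. Any ordinary ${\cal N}=1$ action for chiral matter is invariant on its own under the off-shell transformations, so it can be added to $\cl_v$. \emph{Every model $\cl_v$ can be coupled to chiral matter, in any representation and with any gauge-invariant superpotential, while preserving $s$.}

One or three adjoint chiral multiplets give the ${\cal N}=2$ or ${\cal N}=4$ field content. Supersymmetric versions of these theories therefore exist for every positive-energy $k_F$, and for every $k$ that annihilates one of its axes.

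\subsection{Six- and ten-dimensional theories}

The bounds (\ref{bound}) are attained by deforming the super Yang-Mills theories of \cite{brink} in $d=4,6,10$. Fix a null vector $v$ and a choice of $d-2$ transverse directions. Restrict the spinor parameter by $v_M\gamma^M\epsilon=0$, and let $\varphi$ be a suitably normalized multiple of $v_M\gamma^M\lambda$. Then $v^MsA_M=0$, and $s\varphi$ involves only $f_i=v^MF_{Mi}$ with $i$ transverse.

Each of $\epsilon$, $\varphi$ and $f$ has $d-2$ real components and can be identified with an element of the real division algebra $\mathbb K=\mathbb C,\mathbb H,\mathbb O$ \cite{kt}. The standard transformations then read
\beq
sf=-i\,\epsilon\,D_v\varphi,\qquad s\varphi=\bar\epsilon f ,
\eeq
where the factor $i$ is not a unit of $\mathbb K$.

Let $\mathbb K'=\mathbb R,\mathbb C,\mathbb H$ be a subalgebra of half the dimension. Let $C$ be the automorphism of $\mathbb K$ that equals $+1$ on $\mathbb K'$ and $-1$ on its orthogonal complement. Add to the Lagrangian
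\beq
\Delta\cl=\tfrac\tau2\left[\langle f,Cf\rangle+i\langle\varphi,CD_v\varphi\rangle\right].
\eeq
No cubic term arises in its variation, because $v^MsA_M=0$. Using $\langle\bar\epsilon x,y\rangle=\langle x,\epsilon y\rangle$, one finds
\beq
s\Delta\cl\simeq i\tau\left\langle f,\ \epsilon\,CD_v\varphi-C(\epsilon\,D_v\varphi)\right\rangle .
\eeq
This vanishes for $\epsilon\in\mathbb K'$, so the nonabelian theory retains $1$, $2$ or $4$ supercharges.

Reduce to four dimensions, keeping $v$ in the physical spacetime and choosing one physical transverse direction in each eigenspace of $C$. The kinetic terms satisfy the positivity conditions for small $\tau$. In the gauge $v\cdot A=0$, the quadratic Lagrangian for the transverse fields is $-\frac12(\partial A_i)^2+\frac\tau2C_{ij}\partial_vA_i\,\partial_vA_j$. The two gauge boson polarizations therefore propagate on the distinct cones
\beq
p^2=\pm\tau(v\cdot p)^2 .
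\eeq
The reduced theories are birefringent, so \emph{the bounds} (\ref{bound}) \emph{are sharp}.

\section{Note on Coordinate Transformations}

A linear change of coordinates converts the twisted model of \cite{cm} into the conventional theory, so its Lorentz violation is observable only by comparison with another sector. The models with $n_Q=1$ or $2$ do not have this property. Neither a difference between the frequencies of two polarizations nor a nonzero $k$ can be removed by a linear change of coordinates. The first row of the table consists exactly of the theories in which the violation can be removed, and this row is the twisted model.

A similar remark applies to the redefinition $\lambda\to e^{i\gamma_5b\cdot x}\lambda$ considered in \cite{cm}. Its phase can be absorbed into a position-dependent supersymmetry parameter. This produces an axial $b_\mu$ term with four supercharges, but the result is classically the first row written in other variables. CPT violation in the gauge field action is incompatible with more than two supercharges.

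There is no conflict with \cite{posp}, where four supercharges are required. The algebra (\ref{alg}) is a subalgebra of the conventional superalgebra for any metric in which $v$ is null, and it is small enough to admit operators of dimension four and three.

\section{Summary}

The renormalizable Lorentz-violating vector multiplets with any supersymmetry are exactly the models (\ref{Lv}), one for each optic axis annihilated by the Chern-Simons coefficient. Since an axis always exists, all nineteen CPT-even coefficients are compatible with an exact supercharge, in abelian and nonabelian theories and in the presence of chiral matter. For a single vector multiplet, two supercharges exclude birefringence. Three also exclude the Chern-Simons term and force the twisted model with four.

With ${\cal N}=2$ or ${\cal N}=4$ field content, the largest number of supercharges compatible with birefringence is two or four. Whether these maxima are reached for every $k_F$ is not decided here, and the quantum theory has not been examined. The birefringent ${\cal N}=4$ models may be of use in holography, since their Lorentz violation is not a coordinate artifact.

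\begin{thebibliography}{99}
\bibitem{review} J.~R.~Nascimento and A.~Yu.~Petrov, arXiv:2206.11002.
\bibitem{posp} S.~Groot Nibbelink and M.~Pospelov, Phys. Rev. Lett. {\bf 94}, 081601 (2005); P.~A.~Bolokhov, S.~Groot Nibbelink and M.~Pospelov, Phys. Rev. D {\bf 72}, 015013 (2005).
\bibitem{belich} H.~Belich {\it et al.}, Phys. Rev. D {\bf 68}, 065030 (2003); H.~Belich {\it et al.}, Eur. Phys. J. C {\bf 75}, 291 (2015); R.~C.~Terin {\it et al.}, arXiv:2202.04214.
\bibitem{bk} M.~S.~Berger and V.~A.~Kosteleck\'y, Phys. Rev. D {\bf 65}, 091701 (2002).
\bibitem{cm} D.~Colladay and P.~McDonald, {\it Vector Superfields and Lorentz Violation}, arXiv:1010.1781.
\bibitem{lehum} A.~C.~Lehum, J.~R.~Nascimento, A.~Yu.~Petrov and A.~J.~da Silva, Phys. Rev. D {\bf 88}, 045022 (2013).
\bibitem{sme} D.~Colladay and V.~A.~Kosteleck\'y, Phys. Rev. D {\bf 58}, 116002 (1998); V.~A.~Kosteleck\'y and M.~Mewes, Phys. Rev. D {\bf 66}, 056005 (2002).
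\bibitem{cfj} S.~M.~Carroll, G.~B.~Field and R.~Jackiw, Phys. Rev. D {\bf 41}, 1231 (1990).
\bibitem{sim} J.~Voh\'anka and M.~Faizal, arXiv:1409.6334.
\bibitem{janus} D.~Gaiotto and E.~Witten, arXiv:0804.2907; C.-S.~Chu and P.-M.~Ho, arXiv:hep-th/0602054; J.~Choi, J.~J.~Fern\'andez-Melgarejo and S.~Sugimoto, arXiv:1710.09792.
\bibitem{lax} P.~D.~Lax, Bull. Amer. Math. Soc. {\bf 6}, 213 (1982); C.~Valero, Math. Notes {\bf 100}, 352 (2016).
\bibitem{gong} Z.~Gong, R.~H.~Jonsson and D.~Malz, arXiv:2112.07527.
\bibitem{alp} J.~F.~Adams, P.~D.~Lax and R.~S.~Phillips, Proc. Amer. Math. Soc. {\bf 16}, 318 (1965).
\bibitem{fb} A.~Favaro and L.~Bergamin, Ann. Phys. (Berlin) {\bf 523}, 383 (2011); for a second proof see M.~F.~Dahl, arXiv:1103.3118.
\bibitem{witten} E.~Witten, Commun. Math. Phys. {\bf 117}, 353 (1988).
\bibitem{brink} L.~Brink, J.~H.~Schwarz and J.~Scherk, Nucl. Phys. B {\bf 121}, 77 (1977).
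\bibitem{kt} T.~Kugo and P.~Townsend, Nucl. Phys. B {\bf 221}, 357 (1983); J.~C.~Baez and J.~Huerta, arXiv:0909.0551.
\end{thebibliography}

\end{document}
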